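\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ii}{\sqrt{-1}\,}

\begin{document}

\title{A Short Proof of the CR Obata Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Wang proved that, in dimension $2m+1\geq5$, only the CR sphere attains Greenleaf's lower bound for the first eigenvalue of the sublaplacian. The difficulty is to show that the torsion vanishes. We do this without integral estimates: the norm of the torsion is constant along the horizontal gradient lines of an eigenfunction, and every such line ends at a point where the torsion is zero. The argument also extends the Obata-type theorem of Li and Wang from closed to complete manifolds, and it adapts to their results in dimension $3$.
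\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Lichnerowicz \cite{L}, a closed Riemannian $n$-manifold with $Ric\geq n-1$ has first positive eigenvalue at least $n$. That the round sphere is the only extremal is a consequence of the following result, which we shall use.

\begin{theorem}[Obata \cite{O}]\label{obata}
If a complete connected Riemannian manifold of dimension at least $2$ carries a smooth function $u\not\equiv0$ with Hessian $D^2u=-c^2ug$, where $c>0$ is a constant, then it is isometric to the round sphere of radius $1/c$.
\end{theorem}

The CR counterpart of the Lichnerowicz bound concerns the first positive eigenvalue $\lambda_1$ of $-\Delta_b$, where $\Delta_b$ is the sublaplacian. It is due to Greenleaf \cite{G} and, in dimension $5$, to Li and Luk \cite{LL}. We state it in the corrected form given in \cite{LW}. Throughout, pseudohermitian manifolds are connected, strictly pseudoconvex and without boundary; the notation is explained in Section 2.

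\begin{theorem}\label{bound}
Let $(M^{2m+1},\theta)$, $m\geq2$, be a closed pseudohermitian manifold, and let $\kappa>0$ be a constant with
\begin{equation}\label{curv}
Ric(Z,Z)-\frac{m+1}{2}Tor(Z,Z)\geq\kappa|Z|^2,\qquad Z\in T^{1,0}(M).
\end{equation}
Then $\lambda_1\geq m\kappa/(m+1)$.
\end{theorem}

The model is the unit sphere $\mathbb S^{2m+1}\subset\mathbb C^{m+1}$ with the contact form
\[
\theta_0=2\ii\overline\partial|z|^2=2\sum_j(x_j\,dy_j-y_j\,dx_j),
\]
for which $\kappa=(m+1)/2$ and $\lambda_1=m/2$. Chang and Chiu \cite{CC} conjectured that there is no other extremal and confirmed this when the torsion vanishes. Chang and Wu \cite{CW} allowed torsion subject to conditions on its derivatives, and Ivanov and Vassilev \cite{IV1} required only that it be divergence free. The conjecture was settled by Li and Wang.

\begin{theorem}[Li--Wang \cite{LW}]\label{main}
Under the hypotheses of Theorem \ref{bound}, suppose that $\lambda_1=m\kappa/(m+1)$. Then $F^*\theta_0=c\theta$ for some CR diffeomorphism $F:M\to\mathbb S^{2m+1}$ and some constant $c>0$.
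\end{theorem}

Our purpose is to give a short proof of this theorem. As in \cite{LW}, it comes from a CR version of Theorem \ref{obata}, in which no curvature bound is assumed.

\begin{theorem}\label{system}
Let $(M^{2m+1},\theta)$, $m\geq2$, be a pseudohermitian manifold whose Webster metric is complete. Assume that for a constant $\kappa>0$ the system
\begin{equation}\label{sysk}
u_{\alpha,\beta}=0,\qquad
u_{\alpha,\bar\beta}=\Big(-\frac{\kappa}{2(m+1)}u+\frac{\ii}{2}u_0\Big)\delta_{\alpha\beta}
\end{equation}
has a smooth real solution $u\not\equiv0$. Then the conclusion of Theorem \ref{main} holds, with $c=2\kappa/(m+1)$.
\end{theorem}

For closed $M$ this is the Obata-type theorem of \cite{LW}. For complete $M$ it was known, as far as we are aware, only for divergence-free torsion \cite[Theorem 1.3]{IV1}; see the accounts in \cite{IV3,MV}.

The heart of the matter is the vanishing of the torsion $A$. Let $X$ be the horizontal gradient of $u$. Li and Wang bound the Hausdorff measure of the zero set of $X$, using the theory of singular sets of solutions of elliptic equations. A capacity argument then justifies an integration by parts, which gives $X|A|=0$. Finally they reach $A=0$ through integral estimates involving a cutoff of $|A|$ and high powers of $u$. We replace all of this by three elementary facts.
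\begin{enumerate}
\item The identity $X|A|^2=0$ is local. It follows by commuting second derivatives of $|X|^2$ and of $u_0$.
\item At a point where $X=0$ and $u\neq0$, one differentiation gives $A=0$.
\item Every nonconstant integral curve of $X$ converges to such a point.
\end{enumerate}

Several ingredients come from earlier work. Proposition \ref{first} and the reduction to Theorem \ref{obata} are in \cite{IV1} and \cite{LW}. The function $\psi$ of Section 5 and the use of the Reeb field to recognize $\theta_0$ are from \cite{LW}. In dimension $3$, Ivanov and Vassilev \cite{IV2} already derived the identity in (1) from \eqref{mixed} and the Ricci identities, and then concluded with the estimates of \cite{LW}. Our proof of (1) is a variant of a rank argument that Li, Son and Wang \cite{LSW} used for the Kohn Laplacian. Following gradient lines to a critical point is familiar from the Riemannian case. What we add is the use of (2) and (3) to eliminate the torsion.

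Section 2 fixes the notation and lists the standard formulas we need. To keep the paper self-contained, Section 3 proves Theorem \ref{bound} and reduces Theorem \ref{main} to Theorem \ref{system}. Section 4 proves Theorem \ref{system} apart from the vanishing of the torsion, which is established in Section 5. Section 6 treats dimension $3$ and is not needed for the theorems above.

\section{Preliminaries}

We use the conventions of \cite{Lee,LW}; see also \cite{DT}. Let $T$ be the Reeb field and $J$ the complex structure of $H(M)=\ker\theta$, extended by $JT=0$. The Webster metric is $g=d\theta(\cdot,J\cdot)+\theta\otimes\theta$. We compute in a local frame $\{T_\alpha\}$ of $T^{1,0}(M)$ which is unitary, so that $d\theta(T_\alpha,T_{\bar\beta})=\ii\delta_{\alpha\beta}$, and we sum over repeated Greek indices. Derivatives are taken with the Tanaka--Webster connection $\nabla$. The index $0$ refers to $T$, and $\bar f_\alpha$ means $T_\alpha\bar f$. For a real function $u$,
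\[
\Delta_bu=u_{\alpha,\bar\alpha}+u_{\bar\alpha,\alpha},\qquad |\partial_bu|^2=u_\alpha u_{\bar\alpha}.
\]
Integrals are taken against $\theta\wedge(d\theta)^m$; on a closed manifold a divergence $\sigma_{\alpha,\bar\alpha}$ has integral zero. We write $A_{\alpha\beta}=A_{\beta\alpha}$ for the torsion, $|A|^2=\sum|A_{\alpha\beta}|^2$, and $R_{\alpha\bar\beta}$ for the Webster Ricci tensor. Condition \eqref{curv} says that
\begin{equation}\label{curv2}
R_{\alpha\bar\beta}z^\alpha\overline{z^\beta}+(m+1)\Re\big(\ii A_{\alpha\beta}z^\alpha z^\beta\big)\geq\kappa|z|^2,\qquad z\in\mathbb C^m.
\end{equation}

The following are the usual commutation rules \cite[Lemma 2.3]{Lee}, the last two in contracted form.

\begin{proposition}
Every smooth function $u$ satisfies $u_{\alpha,\beta}=u_{\beta,\alpha}$ and
\begin{align}
u_{\alpha,\bar\beta}-u_{\bar\beta,\alpha}&=\ii u_0\delta_{\alpha\beta},\label{c1}\\
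u_{0,\alpha}-u_{\alpha,0}&=A_{\alpha\sigma}u_{\bar\sigma},\label{c2}\\
u_{\alpha,\beta\gamma}-u_{\alpha,\gamma\beta}&=\ii(A_{\alpha\gamma}u_\beta-A_{\alpha\beta}u_\gamma),\label{c3}\\
u_{\alpha,\bar\beta\bar\alpha}-u_{\alpha,\bar\alpha\bar\beta}&=-(m-1)\ii A_{\bar\beta\bar\sigma}u_\sigma,\label{c4}\\
u_{\beta,\alpha\bar\beta}-u_{\beta,\bar\beta\alpha}&=\ii u_{\alpha,0}+R_{\alpha\bar\sigma}u_\sigma.\label{c5}
\end{align}
\end{proposition}

In particular, by \eqref{c1}, every real function $w$ has
\begin{equation}\label{diag}
\Im w_{1,\bar1}=\dots=\Im w_{m,\bar m}=\tfrac12w_0.
\end{equation}

The Levi-Civita connection $D$ of $g$ will be needed only where the torsion vanishes.

\begin{proposition}\label{LC}
On an open set where $A=0$, we have $D_YT=\frac12JY$ for every vector $Y$, and
\begin{align*}
D^2u(T_\alpha,T_\beta)&=u_{\alpha,\beta},&
D^2u(T_\alpha,T_{\bar\beta})&=u_{\alpha,\bar\beta}-\tfrac{\ii}{2}u_0\delta_{\alpha\beta},\\
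D^2u(T,T)&=u_{0,0},&
D^2u(T_\alpha,T)&=u_{0,\alpha}-\tfrac{\ii}{2}u_\alpha.
\end{align*}
\end{proposition}

\begin{proof}
On such a set $\nabla$ is a metric connection with torsion tensor $d\theta\otimes T$. Since $d\theta(Y,Z)=g(JY,Z)$, the connection
\[
\nabla_YZ+\tfrac12\big(\theta(Y)JZ+\theta(Z)JY-d\theta(Y,Z)T\big)
\]
is metric and torsion free. It therefore equals $D_YZ$, and the formulas follow by substitution.
\end{proof}

\section{The lower bound for $\lambda_1$}

Like the proof in the appendix of \cite{IV1}, the proof below rests on an identity of Graham and Lee \cite{GL}, namely \eqref{divB}. For a real function $u$ and any $m\geq1$, put
\begin{align*}
f&=\frac1m u_{\gamma,\bar\gamma}=\frac1{2m}\Delta_bu+\frac{\ii}{2}u_0,&
B_{\alpha\bar\beta}&=u_{\alpha,\bar\beta}-f\delta_{\alpha\beta},\\
P_\alpha&=\bar f_\alpha+\ii A_{\alpha\sigma}u_{\bar\sigma},&
L_\alpha&=R_{\alpha\bar\sigma}u_\sigma+(m+1)\ii A_{\alpha\sigma}u_{\bar\sigma}.
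\end{align*}
The tensor $B$ is trace free, and it is Hermitian by \eqref{c1}.

\begin{lemma}
With this notation,
\begin{align}
B_{\alpha\bar\beta,\bar\alpha}&=(m-1)\overline{P_\beta},\label{divB}\\
u_{\alpha,\beta\bar\beta}&=\frac{m+1}{m}(\Delta_bu)_\alpha+L_\alpha-(m+2)P_\alpha.\label{divH}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{c4}, $B_{\alpha\bar\beta,\bar\alpha}=mf_{\bar\beta}-(m-1)\ii A_{\bar\beta\bar\sigma}u_\sigma-f_{\bar\beta}$, which is \eqref{divB}. By \eqref{c5}, \eqref{c2} and $\ii u_0=f-\bar f$,
\begin{align*}
u_{\alpha,\beta\bar\beta}
&=mf_\alpha+(f-\bar f)_\alpha-\ii A_{\alpha\sigma}u_{\bar\sigma}+R_{\alpha\bar\sigma}u_\sigma\\
&=(m+1)(f+\bar f)_\alpha+L_\alpha-(m+2)P_\alpha.
\end{align*}
As $f+\bar f=\Delta_bu/m$, this is \eqref{divH}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Let $u\not\equiv0$ be real with $\Delta_bu=-\lambda_1u$. Multiply \eqref{divH} by $u_{\bar\alpha}$, integrate by parts and take real parts. After rearranging we get
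\begin{equation}\label{int}
\begin{split}
\Big(\frac{m+1}{m}\lambda_1-\kappa\Big)\int_M|\partial_bu|^2
={}&\int_M\sum|u_{\alpha,\beta}|^2+\int_M\big(\Re(L_\alpha u_{\bar\alpha})-\kappa|\partial_bu|^2\big)\\
&-(m+2)\Re\int_MP_\alpha u_{\bar\alpha}.
\end{split}
\end{equation}
The second integrand on the right is nonnegative, by \eqref{curv2} with $z^\alpha=u_{\bar\alpha}$. By \eqref{divB},
\[
\int_M|B|^2=\int_MB_{\alpha\bar\beta}u_{\beta,\bar\alpha}=-(m-1)\int_M\overline{P_\beta}\,u_\beta,
\]
so the last term of \eqref{int}, with its sign, equals $\frac{m+2}{m-1}\int_M|B|^2\geq0$. The bound follows.
\end{proof}

If $\lambda_1=m\kappa/(m+1)$, this proof shows that $u_{\alpha,\beta}=0$ and $B=0$, which is the system \eqref{sysk}. Hence Theorem \ref{main} is a consequence of Theorem \ref{system}.

\section{The case of equality}

In this section and the next, $M$ and $u$ are as in Theorem \ref{system}. Replacing $\theta$ by $c\theta$ preserves $\nabla$ and completeness, and changes $T_\alpha$, $T$, $\kappa$ to $T_\alpha/\sqrt c$, $T/c$, $\kappa/c$. We take $c=2\kappa/(m+1)$, so that the system becomes
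\begin{equation}\label{sys}
u_{\alpha,\beta}=0,\qquad u_{\alpha,\bar\beta}=f\delta_{\alpha\beta},\qquad f=-\frac14u+\frac{\ii}{2}u_0.
\end{equation}

\begin{proposition}\label{first}
The function $u$ also satisfies
\begin{align}
A_{\alpha\beta}u_\gamma&=A_{\alpha\gamma}u_\beta,\label{rank}\\
u_{0,\alpha}&=2A_{\alpha\sigma}u_{\bar\sigma}+\frac{\ii}{2}u_\alpha.\label{mixed}
\end{align}
\end{proposition}

\begin{proof}
The left side of \eqref{c3} vanishes, which gives \eqref{rank}. Since $B=0$ and $m\geq2$, \eqref{divB} gives $P_\alpha=0$. Inserting the value of $f$ turns this into \eqref{mixed}.
\end{proof}

Let $\Omega$ be the open set on which $\partial_bu\neq0$. The main step is the next lemma, whose proof occupies Section 5.

\begin{lemma}\label{key}
The torsion vanishes on $\Omega$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{system}]
On $\Omega$, \eqref{mixed} now reads $u_{0,\alpha}=\frac{\ii}{2}u_\alpha$. Applying \eqref{diag} to $w=u_0$ then gives $u_{0,0}=\Re f=-u/4$. By Proposition \ref{LC},
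\begin{equation}\label{hess}
D^2u=-\tfrac14ug
\end{equation}
on $\Omega$. On the open set $M\setminus\overline\Omega$ we have $u_\alpha=0$, hence $f=0$ and $u=0$, so \eqref{hess} holds there too. By continuity it holds on $M$. By Theorem \ref{obata} we may identify $(M,g)$ with the sphere of radius $2$ in $\mathbb R^{2m+2}$. Moreover $u''=-u/4$ along unit speed geodesics, so $u$ cannot vanish on a nonempty open set. Thus $\overline\Omega=M$, and $A=0$ everywhere.

It remains to identify $J$ and $\theta$. Since $DT=\frac12J$ is skew, $T$ is a Killing field of the sphere. So $T(x)=\frac12Ix$ for a skew-symmetric matrix $I$. From $|T|=1$ we see that $I$ is orthogonal, and therefore $I^2=-1$. Choose orthonormal coordinates in which $I$ is multiplication by $\sqrt{-1}$ on $\mathbb C^{m+1}$. Then $H_x(M)=\{x,Ix\}^\perp$ is the complex tangent space of the sphere. For $Y\in H_x(M)$, the vector $JY=2D_YT$ is the tangential part of $IY$, which is $IY$ itself. Finally,
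\[
\theta=g(T,\cdot)=\frac12\sum_j(x_j\,dy_j-y_j\,dx_j).
\]
Hence $F(x)=x/2$ is a CR diffeomorphism onto $\mathbb S^{2m+1}$ with $F^*\theta_0=\theta$.
\end{proof}

\section{Proof of Lemma \ref{key}}

Write $N=|\partial_bu|^2$, and let $X=u_{\bar\alpha}T_\alpha+u_\alpha T_{\bar\alpha}$ be the horizontal gradient of $u$. By \eqref{sys},
\begin{equation}\label{dN}
N_\alpha=\bar fu_\alpha.
\end{equation}
Using \eqref{rank} twice, we find $N^2A_{\alpha\beta}=(A_{\gamma\sigma}u_{\bar\gamma}u_{\bar\sigma})u_\alpha u_\beta$. So there is a smooth complex function $\psi$ on $\Omega$ with
\[
A_{\alpha\beta}=\ii\psi\,\frac{u_\alpha u_\beta}{N},\qquad |A|=|\psi|.
\]
In terms of $\psi$, equation \eqref{mixed} gives
\begin{equation}\label{du0}
u_{0,\alpha}=\ii\big(2\psi+\tfrac12\big)u_\alpha,\qquad f_\alpha=-\big(\psi+\tfrac12\big)u_\alpha.
\end{equation}

\begin{lemma}\label{const}
On $\Omega$, the function $\psi$ is real and $X\psi=0$.
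\end{lemma}

\begin{proof}
Suppose that a real function $w$ on $\Omega$ satisfies $w_\alpha=hu_\alpha$ for some smooth function $h$. Then
\begin{equation}\label{ddw}
w_{\alpha,\bar\beta}=h_{\bar\beta}u_\alpha+hf\delta_{\alpha\beta}.
\end{equation}
Choose the unitary frame so that $u_2=\dots=u_m=0$ at a given point. At that point $h_{\bar\alpha}u_\alpha=w_{1,\bar1}-w_{2,\bar2}$. By \eqref{diag}, $h_{\bar\alpha}u_\alpha$ is therefore real.

By \eqref{dN} and \eqref{du0}, this applies to $w=N$ and to $w=u_0$. For $w=N$ we have $h=\bar f$ and $h_{\bar\alpha}u_\alpha=-(\bar\psi+\frac12)N$, so $\psi$ is real. For $w=u_0$ we have $h_{\bar\alpha}u_\alpha=2\ii\psi_{\bar\alpha}u_\alpha$, so $X\psi=2\Re(\psi_{\bar\alpha}u_\alpha)=0$.
\end{proof}

\begin{lemma}\label{crit}
If $X(q)=0$ and $u(q)\neq0$, then $A(q)=0$.
\end{lemma}

\begin{proof}
Differentiate \eqref{rank} in the direction $T_{\bar\gamma}$ and sum over $\gamma$. At $q$ the terms containing derivatives of $A$ drop out, and what is left is $mfA_{\alpha\beta}=fA_{\alpha\beta}$. Since $m\geq2$ and $\Re f(q)=-u(q)/4\neq0$, the lemma follows.
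\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Let $p\in\Omega$, and let $\gamma$ be the integral curve of $X$ with $\gamma(0)=p$. It stays in $\Omega$, because $M\setminus\Omega$ is the zero set of $X$. By \eqref{dN},
\[
Xu=|X|^2=2N,\qquad XN=(f+\bar f)N=-\tfrac12uN.
\]
Hence $|X|^2+u^2/4$ has a constant value $a^2$ along $\gamma$, with $a>0$. In particular $\gamma$ has bounded speed, so by completeness it is defined for all time. The function $y=u\circ\gamma$ satisfies $y'=a^2-y^2/4$ and $|y(0)|<2a$. Therefore, for some constant $b$,
\[
y(t)=2a\tanh\Big(\frac{at}{2}+b\Big),\qquad |\gamma'(t)|=\frac{a}{\cosh(at/2+b)}.
\]
Thus $\gamma$ has finite length, and as $t\to+\infty$ it converges to a point $q$ with $X(q)=0$ and $u(q)=2a\neq0$. By Lemma \ref{const}, $|A|$ is constant along $\gamma$. By continuity and Lemma \ref{crit}, $|A|(p)=|A|(q)=0$.
\end{proof}

The proofs of Theorems \ref{main} and \ref{system} are now complete.

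\section{Remarks on dimension three}

When $m=1$, equation \eqref{rank} is trivial, but \eqref{mixed} no longer follows from \eqref{sys} and has to be assumed. For closed $M$ the next statement is in \cite[Section 6]{LW}.

\begin{theorem}\label{three}
Let $(M^3,\theta)$ be a pseudohermitian manifold whose Webster metric is complete. If a smooth real function $u\not\equiv0$ satisfies \eqref{sys} and \eqref{mixed}, then $F^*\theta_0=\theta$ for some CR diffeomorphism $F:M\to\mathbb S^3$.
\end{theorem}

\begin{proof}
After Proposition \ref{first}, the condition $m\geq2$ entered only in the proofs of Lemmas \ref{const} and \ref{crit}. It suffices to prove these two lemmas for $m=1$.

We first work on $\Omega$. For a real function $w$ with $w_1=hu_1$, \eqref{diag} and \eqref{ddw} give
\begin{equation}\label{w0}
\tfrac12w_0=\Im(h_{\bar1}u_1+hf).
\end{equation}
Taking $w=N$, we get $N_0=2N\Im\psi$. On the other hand $u_{1,0}=\ii(\psi+\frac12)u_1$ by \eqref{c2} and \eqref{du0}, so $N_0=2\Re(u_{1,0}u_{\bar1})=-2N\Im\psi$. Hence $\psi$ is real and $N_0=0$. Now \eqref{c2}, applied to $N$, yields
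\[
0=N_{1,0}+A_{11}N_{\bar1}=\Big(\bar f_0+\ii\big(\psi+\tfrac12\big)\bar f+\ii\psi f\Big)u_1.
\]
The imaginary part of the bracket gives $\frac12u_{0,0}=(2\psi+\frac12)\Re f$. But \eqref{w0} with $w=u_0$ says that $\frac12u_{0,0}=X\psi+(2\psi+\frac12)\Re f$. So $X\psi=0$, which proves Lemma \ref{const}.

Since $\psi$ is real, $A_{11}u_{\bar1}^2+A_{\bar1\bar1}u_1^2$ vanishes on $\Omega$, and it vanishes trivially elsewhere. Apply $T_1$ to it twice and evaluate at a zero $q$ of $X$. By \eqref{sys} the result is $2A_{11}\bar f^{\,2}=0$ at $q$, which proves Lemma \ref{crit}.
\end{proof}

On a closed $3$-manifold, nonnegativity of the CR Paneitz operator means that $-\Re\int_MP_1u_{\bar1}\geq0$ for every real function $u$. We recover the estimate of Chiu \cite{Ch} together with its equality case, which is due to Ivanov and Vassilev \cite{IV2} and to Li and Wang \cite{LW}.

\begin{theorem}
Let $(M^3,\theta)$ be a closed pseudohermitian manifold with nonnegative Paneitz operator that satisfies \eqref{curv} for a constant $\kappa>0$. Then $\lambda_1\geq\kappa/2$, and in the case of equality the conclusion of Theorem \ref{main} holds.
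\end{theorem}

\begin{proof}
The three terms on the right of \eqref{int} are nonnegative, which gives the bound. In the case of equality $u_{1,1}=0$, and at every point the nonnegative real quadratic form
\[
z\mapsto(R_{1\bar1}-\kappa)|z|^2+2\Re\big(\ii A_{11}z^2\big)
\]
vanishes at $z=u_{\bar1}$. Its $z$-derivative there, which is $L_1-\kappa u_1$, must vanish as well. Then \eqref{divH} gives $P_1=0$. After scaling, $u$ satisfies \eqref{sys} and \eqref{mixed}, and Theorem \ref{three} applies.
\end{proof}

\begin{remark}
Condition \eqref{mixed} cannot be omitted from Theorem \ref{three}. On $(\mathbb S^3,4\theta_0)$ the unitary frame $T_1=(\bar z_2\partial_{z_1}-\bar z_1\partial_{z_2})/\sqrt8$ is parallel in horizontal directions. The function $u=|z_1|^2-|z_2|^2$ has $u_0=0$, $u_{1,1}=0$ and $u_{1,\bar1}=-u/4$. It thus solves \eqref{sys}, and it descends to $\mathbb S^3/\{\pm1\}$.
\end{remark}

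\end{document}
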